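\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\BA}{\mathbf{Bad}}
\newcommand{\vre}{\varepsilon}
\newcommand{\near}[1]{\langle #1\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Weighted badly approximable vectors]{A short proof of the
Kleinbock--Weiss theorem on weighted badly approximable vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
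Kleinbock and Weiss proved that weighted badly approximable vectors form a
winning set of a modified Schmidt game, and therefore have full Hausdorff
dimension in every open set. We give a short self-contained proof. The
winning strategy comes from the pigeonhole principle and the triangle
inequality. Full dimension follows because a winning set meets every
translate of a very thin compact set.
\end{abstract}

\maketitle

\section{Introduction}

Let $\near{\xi}$ denote the distance from $\xi\in\R$ to the nearest integer,
and fix weights $\vr=(r_1,\dots,r_n)$ with $r_i>0$ and $\sum_i r_i=1$. By the
weighted form of Dirichlet's theorem, every $\x\in\R^n$ satisfies
$\max_i q^{r_i}\near{qx_i}\le 1$ for infinitely many $q\in\N$. The vectors
for which this is optimal up to a constant are called
{\sl $\vr$-badly approximable}; they form the set
\[
\BA(\vr)=\Big\{\x\in\R^n:\ \inf_{q\in\N}\,\max_{1\le i\le n}
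q^{r_i}\near{qx_i}>0\Big\}.
\]
This set is Lebesgue null, but it is {\sl thick}: it has Hausdorff dimension
$n$ inside every nonempty open set. Thickness is due to Jarn\'{\i}k \cite{J}
for $n=1$, to Schmidt \cite{S1,S2} for equal weights, and to Pollington and
Velani \cite{PV} for general weights; see also \cite{KTV}. Schmidt's proof
uses a game played with balls. Kleinbock and Weiss \cite{KW} adapted it to
general weights by shrinking the players' sets with the maps
\[
\Phi_t=\diag\big(e^{-(1+r_1)t},\dots,e^{-(1+r_n)t}\big)
\]
instead of homotheties. The aim of this note is to give a simpler proof of
their main result.

\begin{thm}[{\cite[Theorem 1.1]{KW}}]\label{thm:main}
The set $\BA(\vr)$ is winning for the modified Schmidt game induced by
$\{\Phi_t\}$, and it is thick.
\end{thm}

The proof in \cite{KW} has two parts, and we replace both. There, winning
sets are shown to be thick by building a tree of disjoint moves for the
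opponent and applying a dimension estimate of McMullen--Urba\'nski type. In
\S\ref{sec:games} we instead give the opponent one fixed strategy and vary
only his starting point; a comparison of volumes then gives the dimension.
The winning strategy of \cite{KW} rests on the simplex lemma, which goes back
to Davenport \cite{D}, and on an induction over ranges of denominators. In
\S\ref{sec:win} we instead read off each move from the signs of one integer
vector supplied by the pigeonhole principle. This also proves the refinement
\cite[Theorem 4.2]{KW} on affine images of $\BA(\vr)$, with the same range of
parameters. None of the works cited is needed for the proofs.

Several ingredients are borrowed. Moving away from a hyperplane is the idea
behind \cite{D,S2,PV,KW}. Integer linear forms with small coefficients are
attached to individual rational points in \cite{BPV,An,GY}; here a single
form is attached to the opponent's move. The triangle inequality in
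\eqref{eq:transfer} is the usual step in transference arguments, see
\cite[Chapter V]{C} and, for an application to winning sets, \cite{HM}. The
volume comparison in \S\ref{sec:dim} is the standard one that bounds the
dimension of a product \cite[Chapter 7]{F}. Compact sets obtained by fixing
one player's strategy and discretizing the other's moves appear, for a
different purpose, in \cite[\S2]{BNY}. We have not seen this device used to
prove thickness as below.

Later work has mainly extended Theorem \ref{thm:main} to other settings
\cite{KW2,We} or to other games. In particular, $\BA(\vr)$ is now known to be
hyperplane absolute winning \cite{BNY}, and so is its analogue for matrices
\cite{Wu}. Those two proofs use quantitative nondivergence and are
considerably longer.

\section{Modified Schmidt games}\label{sec:games}

\subsection{Definitions}
Distances and diameters refer to the supremum norm $\|\cdot\|$, and
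$Q(\x,\rho)$ is the closed cube with center $\x$ and radius $\rho$. Note that
$\|\Phi_t\x\|\le e^{-t}\|\x\|$ for $t\ge0$.

We recall the game from \cite[\S3.1]{KW}. Fix a compact set $D\subset\R^n$
with nonempty interior, and $a_*\ge0$ such that $D$ contains a translate of
$\Phi_sD$ for all $s>a_*$. Given $a,b>a_*$, Bob picks $t_1\in\R$, and then he
and Alice take turns choosing sets
\[
B_1\supset A_1\supset B_2\supset A_2\supset\cdots.
\]
Bob's set $B_k$ must be a translate of $\Phi_{t_k}D$ and Alice's set $A_k$ a
translate of $\Phi_{t_k+a}D$, where $t_k=t_1+(k-1)(a+b)$. The {\sl outcome}
is the unique point common to these sets. A set $S$ is {\sl $a$-winning} if
for every $b>a_*$ Alice can force the outcome into $S$. It is {\sl winning}
if it is $a$-winning for some $a>a_*$.

Translating $D$ does not change the game, so we assume that $0$ is an
interior point of $D$. We put $R=\max_{\vu\in D}\|\vu\|$.

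\subsection{A dimension estimate}\label{sec:dim}

\begin{thm}\label{thm:thick}
Every winning set is thick.
\end{thm}

The reason is that Bob can round each of Alice's moves to one of $N$
positions, where $N$ does not depend on $b$. For large $b$ this confines the
outcome to a very thin set.

\begin{lem}\label{lem:translates}
Let $S$ be winning and let $0<\eta<1$. Then there are $N\in\N$ and
$Z\subset Q(0,\eta)$ such that
\begin{itemize}
\item[(i)] for each $0<\rho\le1$, the set $Z$ can be covered by at most
$N\rho^{-\eta}$ cubes of radius $\rho$;
\item[(ii)] $S$ meets $\y+Z$ for every $\y\in\R^n$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose $S$ is $a$-winning. Choose $\delta>0$ with
$Q(0,2\delta)\subset\Phi_aD$, and a finite set $F\subset D$ such that every
point of $D$ is within $\delta$ of $F$. Let $N=\#F$. Now take $b>a_*$ so
large that $h=a+b$ satisfies
\[
\Phi_hD\subset Q(0,\delta),\qquad N\le e^{\eta h},\qquad
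\frac{R}{e^h-1}\le\eta,
\]
and define
\[
Z=\Big\{\sum_{k=1}^\infty\Phi_{kh}\z_k:\ \z_1,\z_2,\ldots\in F\Big\}.
\]
In such a series the terms after the $k$th have total norm at most
$\eta e^{-kh}$. Hence $Z\subset Q(0,\eta)$, and $Z$ is covered by $N^k$ cubes
of radius $e^{-kh}$. Choosing $k\ge1$ with $e^{-kh}<\rho\le e^{-(k-1)h}$
gives $N^k\le Ne^{\eta(k-1)h}\le N\rho^{-\eta}$, which proves (i).

For (ii), let Alice use her winning strategy. Bob takes $t_1=h$ and plays
sets $B_k=\y_k+\Phi_{kh}D$, starting with $\y_1=\y$, as follows. Alice's
answer to $B_k$ has the form
\[
A_k=\y_k+\Phi_{kh}(\vv+\Phi_aD),\qquad\text{where }\vv+\Phi_aD\subset D.
\]
In particular $\vv\in D$, so there is $\z_k\in F$ within $\delta$ of $\vv$.
Then
\[
\z_k+\Phi_hD\subset Q(\vv,2\delta)\subset\vv+\Phi_aD,
\]
so Bob may legally take $\y_{k+1}=\y_k+\Phi_{kh}\z_k$. As $\y_k\in B_k$, the
outcome is $\lim\y_k\in\y+Z$. It lies in $S$ because Alice wins.
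\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:thick}]
Let $S$ be winning, let $U$ be open, and let $\x\in U$. Take any $0<\eta<1$
with $Q(\x,2\eta)\subset U$, and apply the lemma. For $\y\in Q(\x,\eta)$ the
set $\y+Z$ lies in $U$ and meets $S$. Therefore
\[
Q(\x,\eta)\subset\{\mathbf{s}-\z:\ \mathbf{s}\in S\cap U,\ \z\in Z\}.
\]
Cover $S\cap U$ by countably many cubes, of radii $0<\rho_j\le1$. By (i), the
differences $\mathbf{s}-\z$ with $\mathbf{s}$ in the $j$th cube are covered
by at most $N\rho_j^{-\eta}$ cubes of radius $2\rho_j$. Comparing volumes,
\[
(2\eta)^n\le 4^nN\sum_j\rho_j^{\,n-\eta}.
\]
This holds for every such cover, so $\dim(S\cap U)\ge n-\eta$. Now let
$\eta\to0$.
\end{proof}

\section{$\BA(\vr)$ is winning}\label{sec:win}

The only arithmetic input is Dirichlet's theorem for one linear form.

\begin{lem}\label{lem:dirichlet}
For any $\y\in\R^n$ and $t\ge0$ there are $\m\in\Z^n\smallsetminus\{0\}$ and
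$p\in\Z$ with
\[
0\le\m\cdot\y-p\le e^{-t}\qquad\text{and}\qquad
|m_i|\le e^{r_it}\ \text{ for all }i.
\]
\end{lem}

\begin{proof}
More than $e^t$ integer vectors $\mathbf{k}$ satisfy $0\le k_i\le e^{r_it}$
for all $i$. For two of them, the values of $\mathbf{k}\cdot\y$ are within
$e^{-t}$ of each other in $\R/\Z$. Let $\m$ be the difference of these two
vectors, taken in the appropriate order.
\end{proof}

We prove the following more precise statement.

\begin{thm}\label{thm:precise}
Suppose that $Q(0,\lambda)\subset D$ and that $a>a_*$ satisfies
$\diam(\Phi_aD)<\lambda$. Then $f\big(\BA(\vr)\big)$ is $a$-winning for every
invertible affine map $f$ of $\R^n$ whose linear part commutes with $\Phi_1$.
\end{thm}

For any $D$ the hypothesis holds with $\lambda$ small and $a$ large, so
Theorems \ref{thm:precise} and \ref{thm:thick} together give Theorem
\ref{thm:main}. For $D=[-\frac12,\frac12]^n$ and $\lambda=\frac12$ the
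hypothesis reads $a>\max_i\frac{\log2}{1+r_i}$, and we obtain
\cite[Theorem 4.2]{KW}.

\begin{proof}
Write $\|\w\|_1=\sum_i|w_i|$. We use the hypothesis only through the
following consequence: there is $\vre>0$ such that for each $\w\in\R^n$, some
translate $D_\w\subset D$ of $\Phi_aD$ satisfies
\begin{equation}\label{eq:corner}
\w\cdot\vu\ge\vre\|\w\|_1\qquad\text{for all }\vu\in D_\w.
\end{equation}
Indeed, let $\vre=\lambda-\diam(\Phi_aD)$, choose signs $\sigma_i=\pm1$ with
$\sigma_iw_i=|w_i|$, and place $D_\w$ in the corner cube
$\{\vu:\vre\le\sigma_iu_i\le\lambda\text{ for all }i\}$.

The linear part $L$ of $f$ preserves the eigenspaces of $\Phi_1$, so it
commutes with every $\Phi_t$. Thus $f^{-1}$ carries the game based on $D$ to
the game based on $L^{-1}D$. Moreover $L^{-1}D$ again has property
\eqref{eq:corner}, with another $\vre$, since
$\w\cdot L^{-1}\vu=\w'\cdot\vu$ for $\w'=(L^{-1})^{\top}\w$, and $\|\w'\|_1$
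is comparable to $\|\w\|_1$. So it suffices to show that \eqref{eq:corner}
makes $\BA(\vr)$ itself $a$-winning. Put $K=2(1+nR)$. Alice's move is given
by the next proposition.

\begin{prop}\label{prop:move}
Assume \eqref{eq:corner}. For any $t\in\R$, every translate $B$ of $\Phi_tD$
contains a translate $A$ of $\Phi_{t+a}D$ such that
\[
\max_i q^{r_i}\near{qx_i}\ge\vre\,(qe^{-t})^2
\qquad\text{whenever }\x\in A,\ q\in\N\text{ and }Kq\le e^t.
\]
\end{prop}

Let Alice always answer in this way, and let $\x$ be the outcome. Given
$q\in\N$, take the least $k\ge1$ with $Kq\le e^{t_k}$. By minimality,
$e^{t_k}\le Mq$, where $M=\max(e^{t_1},Ke^{a+b})$. Since $\x\in A_k$, we get
$\max_i q^{r_i}\near{qx_i}\ge\vre M^{-2}$. This bound does not depend on $q$,
so $\x\in\BA(\vr)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:move}]
If $t<0$ there is no such $q$ and any $A$ will do, so let $t\ge0$. Write
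$B=\y+\Phi_tD$, take $\m$ and $p$ from Lemma \ref{lem:dirichlet}, and set
\[
\w=\Phi_t\m,\qquad A=\y+\Phi_tD_\w .
\]
Then $\|\w\|_1=\sum_i|m_i|e^{-(1+r_i)t}\le ne^{-t}$. Let $\x=\y+\Phi_t\vu$
with $\vu\in D_\w$. By the lemma and \eqref{eq:corner}, the number
$\xi=\m\cdot\x-p=(\m\cdot\y-p)+\w\cdot\vu$ satisfies
\[
\vre\|\w\|_1\le\xi\le(1+nR)e^{-t}.
\]
If $Kq\le e^t$, then $0\le q\xi\le\frac12$, so $q\xi$ equals its distance to
the nearest integer. Hence
\begin{equation}\label{eq:transfer}
\sum_i|m_i|\,\vre qe^{-(1+r_i)t}\ \le\ q\xi\ =\ \near{q\,\m\cdot\x}\ \le\
\sum_i|m_i|\,\near{qx_i}.
\end{equation}
As $\m\ne0$, some index $i$ has $\near{qx_i}\ge\vre qe^{-(1+r_i)t}$. For this
index,
\[
q^{r_i}\near{qx_i}\ge\vre(qe^{-t})^{1+r_i}\ge\vre(qe^{-t})^2,
\]
because $qe^{-t}\le1$ and $r_i\le1$.
\end{proof}

\section{Concluding remarks}

\subsection{Comparison with the simplex lemma}
As in \cite{KW}, Alice retreats from a hyperplane, here
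$\{\x:\m\cdot\x=p\}$. The difference is that she does not find it by
collecting the rational points near $B$ and proving them coplanar. Having its
integer equation from the start, she deals with all fractions of denominator
at most $e^t/K$ in the single line \eqref{eq:transfer}. Her move depends only
on Bob's current set. It does not depend on $b$, on earlier moves, or on a
Diophantine constant fixed in advance.

\subsection{The case of a cube}
When $D=[-\frac12,\frac12]^n$ and $a>\max_i\frac{\log2}{1+r_i}$, the set
$D_\w$ can be taken to be one of the $2^n$ corner boxes of $D$. No rounding
is then needed in Lemma \ref{lem:translates}, and Bob may simply play the box
concentric with Alice's. The whole argument then says the following: for
every $h>a$ and $\y\in\R^n$ there are
$\boldsymbol\sigma_k\in\{\pm1\}^n$ with
\[
\y+\tfrac12(I-\Phi_a)\sum_{k=1}^\infty\Phi_{kh}\boldsymbol\sigma_k
\in\BA(\vr),
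\]
and thickness follows on letting $h\to\infty$. That $\BA(\vr)$ meets such
products of Cantor sets was already known from \cite[Theorem 11]{KTV}.

\subsection{Other metric spaces}
Theorem \ref{thm:thick} applies to every winning set of the game, so it can
replace \cite[Corollary 3.4]{KW} in the applications given there to
intersections of affine images of $\BA(\vr)$. Its proof does rely on
translations. It therefore does not give the estimate
\cite[Theorem 2.7]{KW} for games on general metric spaces, which is not
needed for Theorem \ref{thm:main}.

\end{document}
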